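\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}\par\noindent}
\newcommand{\one}{\mathbf{1}}

\title{Sharp conditions for the finite radius of steady galaxies in scalar gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spherically symmetric steady states of the Nordstr\"om--Vlasov system are considered, with a general dependence of the particle density on energy and angular momentum. We find the necessary and sufficient condition under which the behaviour of the density at the cut-off energy forces all states of finite mass to have finite radius. For densities $\Psi(E)F^k$ it is the divergence of a single integral, and the finiteness of the mass is then automatic. Without this condition the radius of such states is still finite whenever the central potential is deep enough. The polytropes $(E_0-E)_+^\mu F^k$ are classified for all $\mu,k>-1$. They always have finite radius if $\mu\le 3k+7/2$. Otherwise a unique critical depth separates the states of finite radius from those of infinite mass.
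\end{abstract}

\section{Introduction}

In kinetic theory a galaxy in equilibrium is a time independent solution of the Vlasov equation coupled to a law of gravitation. Newton's law gives the Vlasov--Poisson system and general relativity gives the Einstein--Vlasov system. The Nordstr\"om--Vlasov system, introduced by Calogero \cite{C}, is a Lorentz invariant model in which gravity is carried by a scalar field $\phi$. In each case one obtains spherical equilibria by prescribing the particle density $f=\Phi(E,F)$ as a function of the energy $E$ and the squared angular momentum $F$, with $\Phi=0$ above a cut-off energy $E_0$. The delicate question is whether the resulting galaxy has finite radius.

Previous work concerns mainly the ansatz
\begin{equation}\label{prod}
\Phi(E,F)=\Psi(E)F^k ,
\end{equation}
often with
\begin{equation}\label{asym}
\Psi(E)\sim c\,(E_0-E)^\mu\quad\text{as }E\to E_0^-,\qquad c>0,\quad \mu>-1 .
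\end{equation}
The Newtonian polytropes $\Psi=c(E_0-E)_+^\mu$ have finite radius exactly for $\mu<3k+7/2$ \cite{BFH}. For the Vlasov--Poisson and Einstein--Vlasov systems, Rein and Rendall \cite{RR} showed that an expansion at the cut-off with $\mu<k+3/2$ suffices, and they gave a Newtonian fluid example against local conditions beyond this range. Ramming and Rein \cite{RaR} reduced the hypothesis to a lower bound on $\Psi$ with $\mu<k+3/2$. Dynamical systems methods \cite{HRU,FHU} reach larger exponents under global conditions on $\Psi$ or smallness conditions on the solution. In the Newtonian case they also cover the endpoint $\mu=k+3/2$. For a family of isotropic Einstein--Vlasov polytropes with $\mu>0$, a solution of finite radius exists if and only if $\mu<7/2$ \cite[Theorem 9.3]{BE}.

For the Nordstr\"om--Vlasov system, Theorem 3 of \cite{C} asserts that the radius is finite when $k>-1/2$, $\Psi$ is bounded and satisfies (\ref{asym}) with a remainder estimate, and
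\begin{equation}\label{window}
\frac{2\mu+1}{\mu+k+5/2}<E_0^2<\frac{2\mu+2k+3}{\mu+k+5/2}.
\end{equation}
For $E_0=1$ this means $-k-1/2<\mu<k+3/2$. For $\mu>k+3/2$ the statement needs a correction, see Remark \ref{r:corr}. Later, Calogero, S\'anchez and Soler \cite{CSS} obtained compactly supported isotropic polytropes with $0<\mu<2$ as energy minimizers.

We prove the following results. By the \emph{depth} of a state we mean $\alpha=\log E_0-\phi(0)$.
\begin{itemize}
\item For a general $\Phi(E,F)$ we compute, from its behaviour at the cut-off, a critical mass $M_*\in[0,\infty]$. Every state of finite mass greater than $M_*$ has finite radius. Every smaller mass is attained by a state of infinite radius, once $\Phi$ is suitably changed away from the cut-off (Theorem \ref{t:crit}).
\item For (\ref{prod}) with any $k>-1$, the behaviour at the cut-off forces a finite radius if and only if
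\[
\int^{E_0}\frac{\Psi(E)}{(E_0-E)^{k+5/2}}\,dE=\infty
\]
(Corollary \ref{c:crit}). Under (\ref{asym}) this means $\mu\le k+3/2$.
\item For (\ref{prod}) with any integrable $\Psi$, all sufficiently deep states have finite radius (Theorem \ref{t:deep}).
\item The polytropes have finite radius at every depth if and only if $\mu\le 3k+7/2$, so that, unlike in Newtonian gravity, the endpoint is included. For $\mu>3k+7/2$ there is exactly one transition as the depth varies (Theorem \ref{t:poly}).
\end{itemize}

Several tools are borrowed. Bounds on the radial period like the one in Lemma \ref{l:orb} are familiar for the Vlasov--Poisson system, cf.\ \cite{GR}, and a mass preserving fixed point map is used in \cite{AKR}. Our integral condition is a kinetic relative of Atkinson's oscillation criterion \cite{A}. Section 4 uses Pohozaev's identity and the shooting technique of Kwong \cite{K} and Kwong and Zhang \cite{KZ}. Classifications of the same type for semilinear elliptic equations are due to Erbe and Tang \cite{ET}. All the arguments needed here are given in full.

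Units and equation numbers quoted from \cite{C} are those of its arXiv version. The letter $C$ denotes positive constants which may change from line to line.

\section{The static Nordstr\"om--Vlasov system}

For a spherically symmetric steady state the field equation is
\begin{equation}\label{field}
(r^2\phi')'=r^2e^{4\phi}\int\frac{f(x,p)}{\sqrt{1+p^2}}\,dp,\qquad r=|x| .
\end{equation}
By the Jeans theorem \cite[Theorem 1]{C}, the Vlasov equation, understood as constancy of $f$ along characteristics, amounts to
\[
f=\Phi(E,F),\qquad E=e^{\phi}\sqrt{1+p^2},\qquad F=e^{2\phi}|x\wedge p|^2 .
\]
Finite mass requires a cut-off energy $E_0$ \cite[Lemma 2]{C}. The substitution
\begin{equation}\label{scal}
\phi\mapsto\phi-\log E_0,\qquad \Phi(E,F)\mapsto E_0^4\,\Phi(E_0E,E_0^2F)
\end{equation}
preserves the equations, the radius and the depth. \emph{We therefore take $E_0=1$}, so that $\Phi\ge0$ is a measurable function on $(0,1)\times(0,\infty)$, extended by zero for $E\ge1$. Put
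\[
y=-\phi,\quad z=1-e^{2\phi},\quad \sigma=1-E^2,\quad Q=z-\sigma-\frac F{r^2},\quad d\nu=2\pi\Phi\,dE\,dF .
\]
Passing to the integration variables $(E,F)$ in (\ref{field}) and integrating once in $r$, we get
\begin{equation}\label{main}
r^2\phi'(r)=m_\Phi[\phi](r):=\int T_\phi(r;E,F)\,d\nu,\qquad
T_\phi(r;E,F)=\int_0^r e^{2\phi}Q_+^{-1/2}\,ds .
\end{equation}
Here $Q_+^{-1/2}=0$ where $Q\le0$. The factor $2\pi$ counts both signs of the radial momentum; its value plays no role.

A \emph{steady state} of depth $\alpha>0$ is a solution $\phi\in C([0,\infty))\cap C^1((0,\infty))$ of (\ref{main}) with $\phi(0)=-\alpha$. We write $m=r^2\phi'$ and $m_\infty=\lim_{r\to\infty}m(r)$. The mass-energy density is $\rho=e^{4\phi}\int\sqrt{1+p^2}f\,dp$. Since $1\le1+p^2\le e^{2\alpha}$ on the support of $f$,
\[
m_\infty\le\int_0^\infty r^2\rho\,dr\le e^{2\alpha}m_\infty .
\]
Thus the total mass is finite exactly when $m_\infty$ is, and we shall simply call $m_\infty$ the \emph{mass}. The state has \emph{finite radius} if $\rho$ has bounded support.

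Define
\[
N(E,F)=\int_0^F\Phi(E,F')\,dF',\qquad \mathcal N(F)=\nu\big((0,1)\times(0,F)\big).
\]
We call $\Phi$ \emph{admissible} if
\begin{itemize}
\item[(A1)] $\mathcal N(F)<\infty$ for all $F$, and $\int_0^1\sqrt{\mathcal N(F)}\,dF/F<\infty$;
\item[(A2)] there is $F_1$ such that $\nu((E,1)\times(0,F_1))>0$ for all $E<1$.
\end{itemize}
The first condition keeps the potential bounded at the centre. The second says that $E=1$ is the true cut-off. Occasionally we shall also assume
\begin{itemize}
\item[(A3)] for some $\delta>0$ and a.e.\ $E$, the function $F^{-\delta}N(E,F)$ is non-decreasing in $F$.
\end{itemize}
All three conditions hold for $\Psi(E)F^k$, and for the shells $\Psi(E)(F-F_0)_+^k$ with $F_0>0$, provided that
\begin{equation}\label{psi}
k>-1,\qquad 0\le\Psi\in L^1(0,1),\qquad \int_E^1\Psi>0\ \text{ for all }E<1 .
\end{equation}

\section{Stationary spherically symmetric models}

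\subsection{The orbits}

It is convenient to use the variable $\xi=1/r$, for which $d\phi/d\xi=-r^2\phi'$. Let $\mathcal V$ be the class of real functions $\phi$ on $(0,\infty)$ which are convex and non-increasing in $\xi$. Every steady state belongs to $\mathcal V$.

\begin{Lemma}\label{l:orb}
Let $\phi\in\mathcal V$, $0<E<1$, $F>0$ and $0<r<\infty$.
\begin{itemize}
\item[(i)] $Q$ is strictly concave in $\xi$. The set $\{Q>0\}$ is empty or an interval $(\xi_-,\xi_+)\subset(0,F^{-1/2})$, and
\begin{equation}\label{period}
\int Q_+^{-1/2}\,d\xi\le\frac\pi{\sqrt F},\qquad
T_\phi(r)\le\frac{\pi r^2}{\sqrt F}\,\one_{\{F<r^2\}} .
\end{equation}
\item[(ii)] If $\phi_j\in\mathcal V$ and $\phi_j\to\phi$ locally uniformly on $(0,\infty)$, then $T_{\phi_j}(r)\to T_\phi(r)$ for a.e.\ $(E,F)$.
\item[(iii)] If $\Phi\ge0$ is measurable and $m_\Phi[\phi]\le r^2\phi'$ a.e.\ on $(0,\infty)$, then
\begin{equation}\label{univ}
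m_\Phi[\phi](r)\le r\sqrt{2\pi\mathcal N(r^2)} .
\end{equation}
\end{itemize}
\end{Lemma}

\begin{proof}
(i) The function $Q+F\xi^2=E^2-e^{2\phi}$ is concave and smaller than $1$. Hence $\xi_+\le F^{-1/2}$ and
\begin{equation}\label{parab}
Q\ge F(\xi-\xi_-)(\xi_+-\xi)\quad\text{on }(\xi_-,\xi_+),
\end{equation}
because the difference of the two sides is concave and has non-negative limits at the endpoints. This gives the first bound in (\ref{period}). The second follows since $e^{2\phi}<1$ where $Q>0$, and $|ds|=s^2|d\xi|$.

(ii) For each $F$ there is at most one $E$ with $\sup_\xi Q=0$, so we may exclude this case. All integrals extend over the compact interval $1/r\le\xi\le F^{-1/2}$. If $\sup Q<0$, they vanish for large $j$. If $\sup Q>0$, the lengths of the intervals $\{Q_j>0\}$ are eventually bounded from below. By (\ref{parab}) the functions $(Q_j)_+^{-1/2}$ are then bounded in $L^{3/2}(d\xi)$. They converge pointwise except at the zeros of $Q$, of which there are at most two. Vitali's theorem gives the claim.

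(iii) Since $\partial_sQ=-2\phi'e^{2\phi}+2F/s^3$, and $F<s^2$ where $Q>0$,
\[
\int_0^r\phi'e^{2\phi}Q_+^{-1/2}ds=\int_0^r\frac F{s^3}Q_+^{-1/2}ds-\sqrt{Q_+(r)}
\le\sqrt F\int Q_+^{-1/2}d\xi\le\pi .
\]
The left hand side vanishes for $F\ge r^2$. The function $\tilde m=m_\Phi[\phi]$ is absolutely continuous with $\tilde m(0)=0$. Therefore
\[
\tilde m(r)^2=2\int_0^r\tilde m\,\tilde m'\,ds\le2r^2\int_0^r\phi'\,\tilde m'\,ds\le2\pi r^2\mathcal N(r^2).\qedhere
\]
\end{proof}

\begin{Lemma}\label{l:inf}
Let $\Phi$ be admissible. A steady state has finite radius if and only if $y$ has a zero, and then its mass is finite. If the radius is infinite, then $y\to0$ as $r\to\infty$, the functions $ry$ and $rz$ are non-decreasing, and
\begin{equation}\label{tail}
m\le ry\le Crz,\qquad ry\to m_\infty>0,\qquad rz\to2m_\infty .
\end{equation}
\end{Lemma}

\begin{proof}
If $y(R)=0$, then $Q<0$ for $r\ge R$, so that $\rho=0$ and $m$ is constant there.

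Suppose that $y>0$ everywhere. If $z_\infty=\lim_{r\to\infty} z>0$, then for large $r$ we have $0<Q\le1$ on $\{\sigma<z_\infty/2,\ F<F_1\}$. By (A2), $m'$ is bounded below by a positive constant for large $r$, whence $\phi\to\infty$, a contradiction. Thus $y\to0$, $m\not\equiv0$ and
\[
ry(r)=\int_1^\infty m(rs)\,s^{-2}\,ds .
\]
This proves the claims on $ry$. Those on $rz$ follow because $z/y$ increases with $r$ from a positive value to $2$. Finally $z>2F_1/r^2$ for large $r$, so that $\rho(r)>0$ by (A2).
\end{proof}

We denote by $R\in(0,\infty]$ the zero of $y$, with $R=\infty$ if there is none.

\subsection{Existence of steady states with finite radius}

\begin{Theorem}\label{t:deep}
Let $\Phi$ be admissible.
\begin{itemize}
\item[(a)] For every $\alpha>0$ there is a steady state of depth $\alpha$.
\item[(b)] Suppose that $\nu((E_1,1)\times(0,\infty))=\infty$ for some $E_1\in(0,1)$, which is the case under (A3). Then there is $\bar\alpha=\bar\alpha(\Phi)$ such that every steady state of depth $\alpha>\bar\alpha$ has finite radius.
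\end{itemize}
\end{Theorem}

\begin{proof}
(a) Let $\Phi_j=\Phi\one_{\{F>1/j\}}$. Consider the functions $\phi\in\mathcal V\cap C([0,\infty))$ with $\phi(0)=-\alpha$ and $\phi'\le\pi\sqrt j\,\mathcal N(r^2)$ a.e. They form a convex set, compact for locally uniform convergence. By Lemma \ref{l:orb}(i),(ii) and dominated convergence,
\[
\phi\mapsto-\alpha+\int_0^r m_{\Phi_j}[\phi](s)\,s^{-2}\,ds
\]
maps this set continuously into itself. The Schauder--Tychonoff theorem yields a fixed point $\phi_j$. By (\ref{univ}), $0\le\phi_j'\le\sqrt{2\pi\mathcal N(r^2)}/r$, and this bound is locally integrable on $[0,\infty)$ by (A1). Hence a subsequence converges locally uniformly to some $\phi\in\mathcal V$.

For fixed $i$ we have $m_{\Phi_i}[\phi_j]\to m_{\Phi_i}[\phi]$ pointwise. For $j\ge i$, Lemma \ref{l:orb}(iii) applied to $\Phi_j-\Phi_i$ gives
\[
0\le m_{\Phi_j}[\phi_j]-m_{\Phi_i}[\phi_j]\le r\sqrt{2\pi\mathcal N(1/i)} .
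\]
Letting first $j$ and then $i$ tend to infinity, we find $m_{\Phi_j}[\phi_j]\to m_\Phi[\phi]$. By dominated convergence $\phi$ solves (\ref{main}).

(b) Put $\sigma_1=1-E_1^2$, choose $\theta>1$ with $\theta^2\sigma_1<1$, and define $y_1$ by $1-e^{-2y_1}=\theta^2\sigma_1$. Consider a state with $R=\infty$ and $\alpha>y_1$, and let $y(r_1)=y_1$. As $rz$ is non-decreasing, $z\ge\theta\sigma_1$ on $[r_1,\theta r_1]$. On this interval $0<Q\le1$ whenever $E>E_1$ and $F<(\theta-1)\sigma_1r_1^2$. By (\ref{tail}),
\[
\theta r_1y_1\ge m(\theta r_1)\ge(\theta-1)\,r_1e^{-2y_1}\,\nu\big((E_1,1)\times(0,(\theta-1)\sigma_1r_1^2)\big).
\]
The hypothesis now implies $r_1\le\bar r$, where $\bar r$ depends only on $\Phi$. By (\ref{univ}),
\[
\alpha=y_1+\int_0^{r_1}\phi'\,dr\le y_1+\int_0^{\bar r}\sqrt{2\pi\mathcal N(r^2)}\,\frac{dr}r=:\bar\alpha .\qedhere
\]
\end{proof}

\subsection{The optimal condition at the cut-off}

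In the Kepler field $z=2M/r$, orbits with invariants $(E,F)$ exist for $F\sigma<M^2$, and their period is proportional to $\sigma^{-3/2}$. This suggests the definitions
\begin{equation}\label{K}
K(M)=\int_{\{F\sigma<M^2\}}\sigma^{-3/2}\,d\nu,\qquad
M_*=\sup\big(\{0\}\cup\{M>0:K(M)<\infty\}\big).
\end{equation}
By (A1), $M_*$ depends only on the restriction of $\Phi$ to an arbitrarily thin strip $1-\varepsilon<E<1$.

\begin{Theorem}\label{t:crit}
Let $\Phi$ be admissible.
\begin{itemize}
\item[(a)] Every steady state with $M_*<m_\infty<\infty$ has finite radius.
\item[(b)] If (A3) holds and $M_*<\infty$, then every steady state has finite mass.
\item[(c)] Let $0<M<M_*$ and $k>-1$. There are $\varepsilon,A,E_1>0$ with $E_1^2<1-\varepsilon$ such that the admissible ansatz
\[
\tilde\Phi=\Phi\,\one_{\{\sigma<\varepsilon\}}+A\,E\,F^k\,\one_{\{E<E_1\}}
\]
has a steady state of infinite radius and mass $m_\infty=M$.
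\end{itemize}
\end{Theorem}

\begin{proof}
We prove (a) and (b) in the first step, and (c) in the remaining three.

\step{Step 1. The mass of a state with infinite radius}
Let $R=\infty$, and assume either $m_\infty<\infty$ or (A3). It suffices to show that $K(M)<\infty$ for every $M<m_\infty$, since then $m_\infty\le M_*$.

Choose $\kappa\in(0,1)$ with $M^2<\kappa m_\infty^2$, and $r_0$ with $m(r_0)>0$. For small $\sigma$ define $r_\sigma>r_0$ by $z(r_\sigma)=2\sigma$, and put $M_\sigma=\sigma r_\sigma$. By (\ref{tail}), $M_\sigma$ increases to $m_\infty$ as $\sigma\downarrow0$. Fix $\sigma_0$ so small that $r_\sigma$ is defined and $\kappa M_\sigma^2\ge M^2$ for $\sigma<\sigma_0$.

Let $r=tr_\sigma$ with $1\le t\le1+\sqrt{1-\kappa}$. Then $2\sigma/t\le z\le2\sigma$ and $m\le CM_\sigma$ by Lemma \ref{l:inf}. If $F\sigma<\kappa M_\sigma^2$, we get
\[
\sigma\ge Q>\sigma\Big(\frac2t-1-\frac\kappa{t^2}\Big)=\sigma\,\frac{1-\kappa-(t-1)^2}{t^2}\ge0 .
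\]
For such $(E,F)$ and any fixed $\gamma>0$ it follows that
\[
\int_{r_0}^\infty\frac{e^{2\phi}Q_+^{-1/2}}{m^{1+\gamma}}\,dr\ge\frac{r_\sigma\,\sigma^{-1/2}}{CM_\sigma^{1+\gamma}}=\frac{\sigma^{-3/2}}{CM_\sigma^{\gamma}} .
\]
Integration with respect to $\nu$ gives
\begin{equation}\label{key}
\int_{\{\sigma<\sigma_0\}}\sigma^{-3/2}M_\sigma^{-\gamma}\,N(E,\kappa M_\sigma^2/\sigma)\,dE
\le C\int_{r_0}^\infty\frac{m'}{m^{1+\gamma}}\,dr<\infty .
\end{equation}
If $m_\infty<\infty$, take $\gamma=1$ and use $M_\sigma\le m_\infty$. Under (A3), take $\gamma=2\delta$. In both cases
\[
N(E,M^2/\sigma)\le CM_\sigma^{-\gamma}N(E,\kappa M_\sigma^2/\sigma),
\]
so (\ref{key}) and (A1) imply $K(M)<\infty$.

\step{Step 2. A class of potentials and a core}
Now let $0<M<M_*$, so that $K(M)<\infty$. Put
\[
\kappa_0=\big(1+2^{4k+5}e^{4M}\big)^{-1},\qquad m_0=\kappa_0M/2,\qquad \lambda=1-e^{-2m_0}.
\]
Let $\mathcal K$ be the set of potentials $\phi(r)=-\int_r^\infty m(s)s^{-2}ds$ with $m$ non-decreasing, $0\le m\le M$, and $m\ge m_0$ for $r>1$. As functions of $\xi\in[0,\infty)$ they are convex and vanish at $0$. Their slopes lie in $[-M,0]$, and are at most $-m_0$ on $(0,1)$. So $\mathcal K\subset\mathcal V$ is non-empty, convex, and compact for locally uniform convergence in $\xi$. By the concavity of $z$ in $\xi$,
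\begin{equation}\label{zb}
z\le2M\xi\ \text{ for all }\xi,\qquad z\ge\lambda\xi\ \text{ for }\xi\le1 .
\end{equation}

For $\phi\in\mathcal K$ set $E_1=e^{\phi(2)}$, the argument being $r=2$. The ansatz $EF^k\one_{\{E<E_1\}}$ contributes to (\ref{main}) a positive constant times
\[
I_\phi(r)=\int_0^rs^{2k+2}e^{2\phi}\big(E_1^2-e^{2\phi}\big)_+^{k+3/2}ds .
\]
Let $D=(E_1^2-e^{2\phi(1)})^{k+3/2}>0$. Since $\phi$ is non-decreasing in $r$ and $\phi\ge-2M$ on $[1/2,1]$,
\[
I_\phi(1)\ge2^{-2k-3}e^{-4M}D,\qquad I_\phi(2)-I_\phi(1)\le2^{2k+2}D .
\]
Hence $\Theta_\phi=I_\phi/I_\phi(2)$ is non-decreasing, equals $1$ for $r\ge2$, and satisfies $\Theta_\phi(1)\ge\kappa_0$. For each $r$, $\Theta_\phi(r)$ depends continuously on $\phi\in\mathcal K$.

\step{Step 3. The halo}
We claim that, uniformly for $\phi\in\mathcal K$ and $\sigma\le\lambda/3$,
\begin{equation}\label{Tb}
T_\phi(\infty;E,F)\le C\sigma^{-3/2}\,\one_{\{F\sigma<M^2\}} .
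\end{equation}
By (\ref{zb}), $Q>0$ implies $F\sigma<M^2$ and $r<2M/\sigma$. If $F\sigma\ge\lambda^2/9$, the claim follows from (\ref{period}) with $r=2M/\sigma$.

Otherwise let $\xi_*=3\sigma/\lambda\le1$. Then $Q(\xi_*)\ge3\sigma-\sigma-\sigma=\sigma$, and by concavity
\[
Q\ge\sigma\,\frac{\xi-\xi_-}{\xi_*}\ \text{ on }(\xi_-,\xi_*),\qquad
Q\ge\sigma\Big(1-\frac\xi{\xi_+}\Big)\ \text{ on }(\xi_*,\xi_+).
\]
The first interval contributes at most $(2M/\sigma)^2\,2\xi_*\sigma^{-1/2}$ to $T_\phi$. The second contributes at most
\[
\sigma^{-1/2}\int_{1/\xi_+}^{1/\xi_*}\Big(\frac s{s-1/\xi_+}\Big)^{1/2}ds\le\frac{2\sigma^{-1/2}}{\xi_*}.
\]
Both are bounded by $C\sigma^{-3/2}$, which proves (\ref{Tb}).

Since $K(M)<\infty$, we can fix $\varepsilon\le\lambda/3$ such that $\Phi_\varepsilon=\Phi\one_{\{\sigma<\varepsilon\}}$ satisfies $m_{\Phi_\varepsilon}[\phi](\infty)\le M/2$ for all $\phi\in\mathcal K$. By Lemma \ref{l:orb}(ii) and (\ref{Tb}), $m_{\Phi_\varepsilon}[\phi](r)$ is continuous in $\phi$ for every $r\le\infty$. For $r=\infty$ we use here that $T_\phi(\infty)=T_\phi(2M/\sigma)$.

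\step{Step 4. The fixed point}
For $\phi\in\mathcal K$ define
\[
\hat m=m_{\Phi_\varepsilon}[\phi]+\big(M-m_{\Phi_\varepsilon}[\phi](\infty)\big)\Theta_\phi,\qquad
\hat\phi(r)=-\int_r^\infty\hat m(s)\,s^{-2}\,ds .
\]
The function $\hat m$ is continuous and non-decreasing, with limit $M$ and $\hat m(1)\ge m_0$. Thus $\phi\mapsto\hat\phi$ maps $\mathcal K$ into itself, and it is continuous by bounded convergence.

Let $\phi$ be a fixed point. Then $r^2\phi'=m_{\tilde\Phi}[\phi]$, where $\tilde\Phi$ has the stated form with some $A>0$, and $1-E_1^2\ge\lambda/2>\varepsilon$ by (\ref{zb}). Since $\tilde\Phi$ is admissible, (\ref{univ}) shows that $\phi$ extends continuously to $r=0$. So $\phi$ is a steady state of mass $M$. It is negative everywhere, and its radius is infinite by Lemma \ref{l:inf}.
\end{proof}

\begin{Corollary}\label{c:crit}
Let $\Phi$ be admissible. Then $M_*=0$ if and only if, for every admissible ansatz that agrees with $\Phi$ for $E$ near $1$, all steady states of finite mass have finite radius.

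In particular, let $\Phi=\Psi(E)F^k$ satisfy (\ref{psi}). If
\begin{equation}\label{atk}
\int_0^1\frac{\Psi(E)}{(1-E)^{k+5/2}}\,dE=\infty ,
\end{equation}
then all steady states have finite mass and finite radius. If (\ref{atk}) fails, then for every $M>0$ one can change $\Psi$ away from $E=1$ so that there is a steady state of mass $M$ and infinite radius. The new $\Psi$ is bounded if the old one is.
\end{Corollary}

\begin{proof}
The first claim follows from Theorem \ref{t:crit}(a),(c). For the product ansatz (A3) holds and
\[
K(M)=\frac{2\pi M^{2k+2}}{k+1}\int_0^1\Psi(E)\,\sigma^{-k-5/2}\,dE .
\]
So $M_*=0$ if (\ref{atk}) holds, and $M_*=\infty$ otherwise.
\end{proof}

For instance, if $\Psi\sim(1-E)^{k+3/2}|\log(1-E)|^{-\gamma}$ at the cut-off, then (\ref{atk}) holds exactly for $\gamma\le1$.

\begin{Remark}
The extra hypotheses in Theorems \ref{t:deep}(b) and \ref{t:crit}(b) cannot be omitted. Take $\Phi=cE\sigma^{1/2}\one_{\{F<1\}}$ with $0<\pi^2c<1/4$. This ansatz is admissible and $M_*=0$. Integrating over $\sigma$ in (\ref{main}) gives $m'\le\pi^2cz/2\le\pi^2cy$ on $(0,R)$. Hence $v=m/(ry)$ is below $1/2$ near $r=0$ and satisfies $rv'\le v^2-v+\pi^2c$, so $v<1/2$ on $(0,R)$. At a zero of $y$ we would have $v\to\infty$. Thus all steady states have infinite radius and, by Theorem \ref{t:crit}(a), infinite mass.
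\end{Remark}

\section{Polytropic models}

In this section $\Phi=\Psi(E)F^k$ satisfies (\ref{psi}) and (\ref{asym}). By Corollary \ref{c:crit} the radius is always finite for $\mu\le k+3/2$, so we assume $\mu>k+3/2$. Put
\[
a=k+\tfrac12,\qquad b=2k+2=2a+1>0,\qquad n_0=\mu+k+\tfrac32 .
\]
Then $n_0>b+1$, and $\mu=3k+7/2$ corresponds to $n_0=2b+1$. After integration over $F$, equation (\ref{main}) becomes
\begin{equation}\label{ode}
y'=-\frac m{r^2},\qquad m'=r^bg(y),\qquad y(0)=\alpha,\quad m(0)=0 .
\end{equation}
Here $g=0$ for $y\le0$, while for $y>0$
\[
g(y)=C_ke^{-2y}h(y),\qquad h(y)=\int_{e^{-y}}^1\Psi(E)\,(E^2-e^{-2y})^a\,dE ,
\]
with a constant $C_k>0$. The function $g$ is continuous for small $y$, and $g(y)/y^{n_0}$ has a positive limit as $y\downarrow0$.

\subsection{The Pohozaev function}

Let $G(y)=\int_0^yg$ and $q=yg/G$, so that $q(0^+)=n_0+1$. Along a solution define
\[
v=\frac m{ry},\qquad P=-m\,(ry)'+2r^{b+1}G(y) .
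\]
Then $P(0)=0$, and on $(0,R)$
\begin{gather}
P'=r^bG\,(2b+2-q),\label{P1}\\
\frac P{ry^2}=v^2-v+\frac{2r^bG}{y^2},\qquad rv'=v^2-v+q\,\frac{r^bG}{y^2}.\label{P2}
\end{gather}

\begin{Lemma}\label{l:poh}
Let $g$ be continuous on $[0,\alpha]$.
\begin{itemize}
\item[(i)] If $R<\infty$, then $P>0$ for $r\ge R$.
\item[(ii)] If $R=\infty$ and the mass is finite, then $P\to0$ as $r\to\infty$.
\item[(iii)] If $R=\infty$ and $P\ge0$ for large $r$, then the mass is finite.
\end{itemize}
Consequently, if $q<2b+2$ on $(0,\alpha]$, the radius is finite. If $q>2b+2$ on $(0,\alpha]$, the radius and the mass are infinite.
\end{Lemma}

\begin{proof}
For $r\ge R$ we have $P=m^2/r-my>0$, which is (i). Part (ii) follows from $m\le ry\le m_\infty$ and $n_0>b+1$.

In (iii) we have $0<v\le1$ by (\ref{tail}), and $q/2-1\ge c>0$ for large $r$. By (\ref{P2}), $P\ge0$ then gives $rv'\ge c\,v(1-v)$. Therefore
\[
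(\log ry)'=\frac{1-v}r\le\frac1c\,(\log v)' .
\]
So $ry$ is bounded, and $m_\infty<\infty$.

If $q<2b+2$, then $P$ is positive and increasing on $(0,R)$, so $R=\infty$ would contradict (ii) and (iii). If $q>2b+2$, then $P$ is negative and decreasing, and (i) and (ii) give $R=m_\infty=\infty$.
\end{proof}

Together with Theorem \ref{t:deep} and Corollary \ref{c:crit}, this gives the following picture.

\begin{Corollary}\label{c:asym}
Let $\Phi=\Psi(E)F^k$ satisfy (\ref{psi}) and (\ref{asym}).
\begin{itemize}
\item[(a)] If $\mu\le k+3/2$, the radius is finite at every depth.
\item[(b)] If $k+3/2<\mu<3k+7/2$, the radius is finite at all small and all large depths. For suitable $\Psi$ it is infinite at some intermediate depth.
\item[(c)] If $\mu>3k+7/2$, the radius is finite at all large depths. The radius and the mass are infinite at all small depths.
\end{itemize}
\end{Corollary}

\begin{Remark}\label{r:corr}
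The interval (\ref{window}) is never empty, and $E_0$ can be given any value by a scaling of the form (\ref{scal}). So Theorem 3 of \cite{C}, as stated, would give a finite radius for arbitrarily large $\mu$, contrary to Corollaries \ref{c:crit} and \ref{c:asym}. An explicit counterexample is $k=0$, $E_0^2=3/2$, $\Psi=(E_0-E)_+^4$ at small depth. The discrepancy comes from equation (3.33) of \cite{C} for the radial pressure $\mathcal P$. Differentiating (3.28) there gives
\[
\mathcal P'=-\phi'\,[\rho-(2k+3)\mathcal P]+2k\mathcal P/r ,
\]
whereas the first term is printed as $-e^{2\phi}\phi'\rho$. At the boundary of the support the two terms differ by the factor $E_0^2$. The conclusion of that theorem for $\mu\le k+3/2$ is contained in Corollary \ref{c:asym}(a).
\end{Remark}

\subsection{The effective index}

From now on $\Psi=c(1-E)^\mu$ on $(0,1)$. With $u=e^{-y}$, the substitution $E=u+(1-u)s$ gives
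\begin{equation}\label{J}
h=c\,(1-u)^{n_0}J_a(u),\qquad G=C(1-u)^{n_0+1}J_{a+1}(u),
\end{equation}
where
\[
J_a(u)=\int_0^1(1-s)^\mu s^a\big(s+(2-s)u\big)^a\,ds .
\]
The function $J_a$ is smooth for $u>0$, and $uJ_a'/J_a$ lies between $0$ and $a$. In particular $g\in C^1(\mathbb R)$, with $g'=O(y^{n_0-1})$ as $y\downarrow0$.

We shall use the function $B(x)=x/(e^x-1)$. From $\coth t\ge1/t$ for $t>0$ one obtains, for $x>0$,
\begin{equation}\label{B}
1-x/2\le B(x)<1,\qquad 0<B(x)\le-2B'(x).
\end{equation}
Since $a+1>0$, (\ref{J}) yields
\begin{equation}\label{qb}
q(y)\le(n_0+1)B(y)<n_0+1 .
\end{equation}

\begin{Lemma}\label{l:index}
If $\mu>3k+7/2$, then $n(y)=yg'(y)/g(y)$ and $q(y)$ are strictly decreasing on $(0,\infty)$.
\end{Lemma}

\begin{proof}
The hypothesis reads $n_0>4a+3$. Hence $n_0>1$ and $a_+\le(n_0-1)/4$. We have $n=\tau-2y$, where
\begin{equation}\label{tau}
\tau=\frac{yh'}h=n_0B(y)-y\,\frac{uJ_a'(u)}{J_a(u)}
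\end{equation}
is smooth up to $y=0$. We show that $\tau'<2$.

Put $d=\mu+b=n_0+a>0$. The bounded function $h$, extended by zero to $y<0$, has the Laplace transform
\[
\tilde h(s)=\frac c2\,\frac{\Gamma(s+b)\Gamma(\mu+1)}{\Gamma(s+d+1)}\,\frac{\Gamma(s/2)\Gamma(a+1)}{\Gamma(s/2+a+1)},\qquad s>0 .
\]
Thus $s(s+b)\tilde h(s)=(s+d+1)(s+d+2)\tilde h(s+2)$. This means that
\[
h''+bh'=e^{-2y}\big[h''+(2d-1)h'+d(d-1)h\big]
\]
in the sense of distributions, and hence classically for $y>0$. Since $2d-1-b=2(n_0-1)$, we obtain
\begin{equation}\label{ric}
y\tau'=\tau-\tau^2-by\tau+(n_0-1)B(2y)\,\tau+\tfrac12d(d-1)\,yB(2y).
\end{equation}

Suppose first that $d\le1$. Then $a<0$ and $n_0<3/2$. By (\ref{tau}) and (\ref{B}), $\tau>0$ and $n_0-\tau\le n_0y/2$. So (\ref{ric}) gives $y\tau'\le\tau(n_0-\tau)\le n_0^2y/2$, whence $\tau'<9/8$.

Suppose next that $d>1$. Then $\tau>0$, since at a first zero (\ref{ric}) would give $\tau'>0$. By (\ref{tau}), $\tau\ge n_0(1-y)$ and $\tau'(0)\le-n_0/2+1/2<0$. If $\tau'$ had a first zero, we would have $\tau''\ge0$ there. However, differentiating (\ref{ric}) at that point and using (\ref{B}), we find, with $\omega=-B'(2y)>0$,
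\[
y\tau''\le-b\tau-\omega\big[2(n_0-1)\tau-d(d-1)(1-y)\big].
\]
The bracket is clearly positive for $y\ge1$. It is also positive for $y<1$, because $d(d-1)\le\frac{25}{16}n_0(n_0-1)$. Hence $\tau''<0$, a contradiction, and so $\tau'<0$ everywhere.

This proves that $n$ is strictly decreasing. For $0<t<1$ the ratio $g(ty)/g(y)$ is then strictly increasing in $y$, and so is $1/q=\int_0^1g(ty)/g(y)\,dt$.
\end{proof}

\subsection{Classification of the polytropes}

\begin{Theorem}\label{t:poly}
Let $\Phi=c(E_0-E)_+^\mu F^k$ with $c,E_0>0$ and $\mu,k>-1$.
\begin{itemize}
\item[(a)] If $\mu\le3k+7/2$, every steady state has finite radius and finite mass.
\item[(b)] If $\mu>3k+7/2$, there is exactly one steady state of each depth $\alpha>0$. There is a number $\alpha_*=\alpha_*(\mu,k)\in(0,\infty)$ such that this state has
\begin{itemize}
\item finite radius and finite mass for $\alpha>\alpha_*$,
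\item infinite radius and finite mass for $\alpha=\alpha_*$,
\item infinite radius and infinite mass for $\alpha<\alpha_*$.
\end{itemize}
\end{itemize}
\end{Theorem}

\begin{proof}
The constant $E_0$ is removed by (\ref{scal}), and $c$ by a rescaling of $r$. Part (a) follows from Corollary \ref{c:crit} if $\mu\le k+3/2$, and otherwise from (\ref{qb}) and Lemma \ref{l:poh}.

Let $\mu>3k+7/2$. Problem (\ref{ode}) is equivalent to the Volterra equation
\[
y(r)=\alpha-\int_0^rs^{b-1}(1-s/r)\,g(y(s))\,ds ,
\]
where $b>0$ and $g\in C^1$. Its solution is unique, and $y(r)$ and $y'(r)$ are $C^1$ functions of $\alpha$ for each $r>0$. Denote by $\mathcal C$, $\mathcal D$ and $\mathcal S$ the sets of depths for which, respectively, $R<\infty$, $m_\infty<R=\infty$, and $m_\infty=\infty$. We divide the argument into five steps.

\step{Step 1. The sign of $P$}
By (\ref{P1}) and Lemma \ref{l:index}, once $P'$ is negative it stays negative on the rest of $(0,R)$. So if $P(r)<0$ for some $r$, then $P$ is negative and decreasing on $[r,R)$, and Lemma \ref{l:poh}(i),(ii) gives $\alpha\in\mathcal S$. If $P\ge0$ everywhere, then $\alpha\notin\mathcal S$ by Lemma \ref{l:poh}(iii). Thus $\mathcal S$ is the set of depths for which $P$ takes a negative value, and it is open. The set $\mathcal C$ is open too, since it consists of the depths for which $y$ takes a negative value.

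\step{Step 2. For $\alpha\in\mathcal D$ the function $v$ is strictly increasing}
With $U=rm'/m$ we have
\[
rv'=v(U+v-1),\qquad rU'=U(b+1-U-nv),
\]
and $U+v\to b+1>1$ as $r\to0$. Suppose that $U+v-1$ has a first zero. At that point
\[
0\ge r(U+v)'=U\,[\,b-(n-1)v\,],
\]
so $n(y)>1$. By Lemma \ref{l:index}, $n>1$ on all of $(0,y]$. Hence $g(t)/t$ is strictly increasing there, and $q(y)>2$. Now (\ref{P2}) gives $P/(ry^2)<rv'=0$, contrary to Step 1. Thus $v'>0$, and $0<v<1$ by (\ref{tail}).

\step{Step 3. The linearized equation}
Let $\alpha\in\mathcal D$ and $w=\partial y/\partial\alpha$. Then $w(0)=1$, $r^2w'\to0$ as $r\to0$, and
\[
(rw)''+r^{b-2}g'(y)\,(rw)=0 .
\]
Since $y\le m_\infty/r$ and $n_0>b+1$, we have $\int^\infty r^{b-1}|g'(y)|\,dr<\infty$. By the classical asymptotic integration of such equations, $(rw)'$ has a finite limit $w_\infty$. Consequently $w\to w_\infty$ and $rw'\to0$. We claim that $w_\infty<0$.

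For $\beta\in[0,1)$ put $\zeta=ry'+\beta y=(\beta-v)y$ and $W=r^2(w\zeta'-\zeta w')$. From (\ref{ode}) we compute
\begin{equation}\label{W}
W'=r^bg(y)\,w\,\big[\beta(n(y)-1)-b\big].
\end{equation}
Moreover $r^2\zeta'=(1-\beta)m-r^{b+1}g(y)$ and $r\zeta$ is bounded, so that
\begin{equation}\label{Wlim}
W(0^+)=0,\qquad W(\infty)=(1-\beta)\,m_\infty w_\infty .
\end{equation}
If $w$ were positive everywhere, the choice $\beta=0$ would give $w_\infty<0$, which is absurd. So $w$ has a first zero $r_0$, and this zero is simple.

Choose $\beta=v(r_0)\in(0,1)$. Then $W(r_0)=0$, and $\zeta<0$ for $r>r_0$ by Step 2. The bracket in (\ref{W}) is strictly increasing in $r$ by Lemma \ref{l:index}. As $W(0^+)=W(r_0)=0$, it changes sign in $(0,r_0)$, and hence it is positive for $r\ge r_0$. Thus $W$ is negative and decreasing to the right of $r_0$ as long as $w<0$. At a second zero of $w$ we would have $w'>0$ and $W=-r^2\zeta w'>0$. So there is no second zero, $W(\infty)<0$, and the claim follows from (\ref{Wlim}).

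\step{Step 4. The neighbours of a point of $\mathcal D$}
Let $\alpha\in\mathcal D$ and write $M=m_\infty$, so that $0<ry\le M$ for $r>0$. We show that every $\tilde\alpha$ slightly larger than $\alpha$ lies in $\mathcal C$, and every $\tilde\alpha$ slightly smaller lies in $\mathcal S$.

By Step 3, $r(rw)'/(rw)\to1$. Since also $n_0>b+1$, we can fix $r_1$ so large that
\[
w<0,\qquad \frac{r(rw)'}{rw}>\frac12,\qquad m>\frac M2\qquad\text{at }r=r_1,
\]
and, for all $r\ge r_1$,
\begin{equation}\label{small}
r^b\sup_{t\le2M/r}|g'(t)|<\frac14,\qquad 2r^{b+1}G(2M/r)<\frac{M^2}{4r}.
\end{equation}
Let $\tilde y,\tilde m,\tilde P$ belong to the depth $\tilde\alpha\ne\alpha$, and put $X=r(\tilde y-y)$, $\chi=rX'/X$. If $\tilde\alpha$ is close to $\alpha$, then at $r_1$ we have $0<|X|<M$, $\chi>1/2$ and $\tilde m>M/2$, and $X$ has the sign of $\alpha-\tilde\alpha$.

We have $X''=-r^{b-1}(g(\tilde y)-g(y))$. As long as $0<|X|\le M$, both $y$ and $\tilde y$ are at most $2M/r$, and (\ref{small}) gives
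\[
r\chi'>\chi-\chi^2-\tfrac14 .
\]
Hence $\chi$ stays above $1/2$. So $|X|$ grows at least like $\sqrt r$, and reaches the value $M$ at some first $r_2>r_1$.

If $\tilde\alpha>\alpha$, then $X(r_2)=-M$, so $\tilde y(r_2)\le0$ and $\tilde\alpha\in\mathcal C$. If $\tilde\alpha<\alpha$, then $X(r_2)=M$ and $(r\tilde y)'\ge X'\ge M/(2r_2)$ at $r_2$. By (\ref{small}),
\[
\tilde P(r_2)\le-\frac M2\cdot\frac M{2r_2}+2r_2^{b+1}G(2M/r_2)<0 ,
\]
so $\tilde\alpha\in\mathcal S$ by Step 1.

\step{Step 5. Conclusion}
By Corollary \ref{c:asym}(c), $\mathcal S$ contains all small depths and $\mathcal C$ all large ones. These sets are open and disjoint, so $\mathcal D$ is a non-empty compact subset of $(0,\infty)$. By Step 4 it is discrete, hence finite. The open interval between two consecutive points of $\mathcal D$ would lie entirely in $\mathcal C$ or entirely in $\mathcal S$, but by Step 4 it would meet both. Therefore $\mathcal D$ is a single point $\alpha_*$, with $\mathcal S=(0,\alpha_*)$ and $\mathcal C=(\alpha_*,\infty)$.
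\end{proof}

\begin{thebibliography}{99}
\bibitem{AKR} Andr\'easson H, Kunze M and Rein G 2026 Steady states of the spherically symmetric Vlasov--Poisson system as fixed points of a mass-preserving algorithm \textit{Nonlinear Anal. Real World Appl.} \textbf{88} 104467
\bibitem{A} Atkinson F V 1955 On second-order non-linear oscillations \textit{Pacific J. Math.} \textbf{5} 643--647
\bibitem{BFH} Batt J, Faltenbacher W and Horst E 1986 Stationary spherically symmetric models in stellar dynamics \textit{Arch. Rational Mech. Anal.} \textbf{93} 159--183
\bibitem{BE} \textit{Binding energy and radial stability in the Einstein--Vlasov system} 2026 Preprint arXiv:2612.26846
\bibitem{C} Calogero S 2003 Spherically symmetric steady states of galactic dynamics in scalar gravity \textit{Class. Quantum Grav.} \textbf{20} 1729--1741 (arXiv:math-ph/0301031)
\bibitem{CSS} Calogero S, S\'anchez \'O and Soler J 2009 Asymptotic behavior and orbital stability of galactic dynamics in relativistic scalar gravity \textit{Arch. Rational Mech. Anal.} \textbf{194} 743--773
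\bibitem{ET} Erbe L and Tang M 1997 Structure of positive radial solutions of semilinear elliptic equations \textit{J. Differential Equations} \textbf{133} 179--202
\bibitem{FHU} Fj\"allborg M, Heinzle J M and Uggla C 2007 Self-gravitating stationary spherically symmetric systems in relativistic galactic dynamics \textit{Math. Proc. Camb. Phil. Soc.} \textbf{143} 731--752
\bibitem{GR} Guo Y and Rein G 2007 A non-variational approach to nonlinear stability in stellar dynamics applied to the King model \textit{Commun. Math. Phys.} \textbf{271} 489--509
\bibitem{HRU} Heinzle J M, Rendall A D and Uggla C 2006 Theory of Newtonian self-gravitating stationary spherically symmetric systems \textit{Math. Proc. Camb. Phil. Soc.} \textbf{140} 177--192
\bibitem{K} Kwong M K 1989 Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$ \textit{Arch. Rational Mech. Anal.} \textbf{105} 243--266
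\bibitem{KZ} Kwong M K and Zhang L 1991 Uniqueness of the positive solution of $\Delta u+f(u)=0$ in an annulus \textit{Differential Integral Equations} \textbf{4} 583--599
\bibitem{RaR} Ramming T and Rein G 2013 Spherically symmetric equilibria for self-gravitating kinetic or fluid models in the non-relativistic and relativistic case---a simple proof for finite extension \textit{SIAM J. Math. Anal.} \textbf{45} 900--914
\bibitem{RR} Rein G and Rendall A D 2000 Compact support of spherically symmetric equilibria in non-relativistic and relativistic galactic dynamics \textit{Math. Proc. Camb. Phil. Soc.} \textbf{128} 363--380
\end{thebibliography}

\end{document}
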